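# Rayleigh wave absorption by a 2D exciton superfluid at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the attenuation $\Gamma$ and the velocity shift of a Rayleigh surface acoustic wave (SAW) caused by a superfluid layer of dipolar excitons. The existing theory treats the condensate and noncondensate responses as independent, and we show that it violates the $f$-sum rule at long wavelengths. Quantum hydrodynamics gives instead a formula valid for any ratio of frequency to temperature and any interaction strength. The interaction enters only through the exciton sound velocity $s$ and its density derivative. At $T=0$ a SAW with velocity $c>s$ has $\Gamma\propto\omega^5$, not $\Gamma\propto\omega$. For $\omega\ll T$ the step in the density dependence is reversed: $\Gamma\propto\omega^2T^3$ for $c<s$ and $\Gamma\propto\omega^4T$ for $c>s$. Near $c=s$ we find the zero-temperature line shape in closed form. It starts with a finite jump, whose height we express through the exact phonon spectrum to all orders in the interaction. Deformation and piezoelectric couplings are both included.

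## 1. Introduction

Indirect excitons in a double quantum well (DQW) are long-lived bosons that can become superfluid below a critical temperature $T_c$. This state is usually sought in luminescence. A SAW offers another probe, which couples to dark and bright excitons alike.

The theory of this probe was developed by Kovalev and Chaplik [1] and, for the Rayleigh wave, by Boev and Kovalev [2]. They considered a weakly interacting gas at $T\ll\omega$ and added the responses of the condensate and noncondensate particles. At $T=0$ they obtained $\Gamma\propto\omega\,\theta(c-s)/\sqrt{c^2-s^2}$, a step as a function of exciton density. The diffusive regime was treated later [3].

Several related results are known for other superfluids. Quantum hydrodynamics [4,5] has been used to find two-phonon emission in bulk helium, where interfering amplitudes cancel strongly [6,7]. One-loop vacuum correlators of ideal fluids were computed in [8], and the collisionless response of thermal phonons in three dimensions in [9,10]. In two dimensions, phonon damping has been studied for a convex branch [11,12], where the golden rule fails at strong coupling even as $T\to0$ [12]. A singularity at the energy $2\varepsilon_{k/2}$ was noted for helium films [13]. Dipolar forces make the branch concave and forbid phonon decay [14].

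The aim of this paper is to find the SAW absorption without assuming weak interaction or $T\ll\omega$. The main results are the attenuation for arbitrary $\omega/T$, Eq. (16), the line shape near $c=s$, Eq. (24), and the height of the threshold jump, Eq. (28). To our knowledge these are new. The $T=0$ and $\omega\ll T$ limits of Eq. (16) are the two-dimensional counterparts of results in [6–10], whose methods we use.

As in [2], the excitons are rigid dipoles of mass $M$ moving freely in a DQW at the surface of an isotropic elastic substrate. We assume that they form a clean one-component superfluid whose only gapless excitation is the phonon. We work to lowest order in the SAW–exciton coupling and set $\hbar=k_B=1$. The accuracy of the results is established by the power counting of the low-energy theory. We do not claim mathematically rigorous remainder bounds for the microscopic Hamiltonian.

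## 2. Coupling through the deformation potential

The substrate occupies $z<0$ and has density $\rho$ and sound velocities $c_l$, $c_t$. Omitting the factor $e^{ikx-i\omega t}$, the displacement is [15]

$$u_x=kBe^{\kappa_lz}+\kappa_tAe^{\kappa_tz},\qquad u_z=-i\kappa_lBe^{\kappa_lz}-ikAe^{\kappa_tz},\tag{1}$$

where $\kappa_{l,t}^2=k^2-\omega^2/c_{l,t}^2$. At a free surface $\sigma_{zz}=\rho(c_l^2\,\mathrm{div}\,\mathbf u-2c_t^2\partial_xu_x)=0$. An exciton with deformation constant $\lambda$ therefore has the potential energy

$$W=\lambda\,\mathrm{div}\,\mathbf u=\lambda_d\,\partial_xu_x,\qquad \lambda_d=2\lambda c_t^2/c_l^2 .\tag{2}$$

It induces the density change $\delta n=S_{k\omega}W$, which defines the response function $S_{k\omega}$.

To lowest order, the shift of a normal mode depends only on the potential $W$ of the unperturbed mode. We may thus take $\lambda_d\int\delta n\,\partial_xu_x\,d^2r$ as the interaction energy. It produces the tangential force $\lambda_d\partial_x\delta n$, and the boundary conditions are

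$$\rho c_t^2(\partial_zu_x+\partial_xu_z)=-\lambda_d^2k^2S_{k\omega}u_x,\qquad \sigma_{zz}=0 .$$

The second gives $B=-2k\kappa_tA/(k^2+\kappa_t^2)$. At $z=0$ we then have

$$\partial_zu_x+\partial_xu_z=\frac{Af_{k\omega}}{k^2+\kappa_t^2},\qquad u_x=-\frac{A\kappa_t\omega^2}{c_t^2(k^2+\kappa_t^2)},$$

with $f_{k\omega}=(k^2+\kappa_t^2)^2-4k^2\kappa_l\kappa_t$. The dispersion equation is

$$f_{k\omega}=\frac{\lambda_d^2k^2\omega^2\kappa_t}{\rho c_t^4}S_{k\omega}.\tag{3}$$

Write $\omega=c_t\xi k$ and $f_{k\omega}=k^4f(\xi)$. The free wave has $c=c_t\xi_0$, where $f(\xi_0)=0$ and $f'(\xi_0)>0$. Expansion about this root gives the velocity shift and the intensity attenuation:

$$\frac{\Delta c}{c}=\Lambda\,\mathrm{Re}\,S_{k,ck},\qquad \Gamma=-2k\Lambda\,\mathrm{Im}\,S_{k,ck},\qquad \Lambda=\frac{\lambda_d^2\,\xi_0\sqrt{1-\xi_0^2}}{\rho c_t^2f'(\xi_0)}\,k .\tag{4}$$

The coefficient in [2] differs by the factor $c_l^2/2c_t^2$, because the force there contains $\lambda$ in place of $\lambda_d$.

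## 3. Response function at $T\ll T_c$

For particles of mass $M$ and density $n$ with velocity-independent forces, $-\mathrm{Im}\,S_{k\omega}\ge0$ at $\omega>0$, and the exact $f$-sum rule reads [16]

$$-\int_0^\infty\omega\,\mathrm{Im}\,S_{k\omega}\,d\omega=\frac{\pi nk^2}{2M}.\tag{5}$$

The noncondensate response of [1,2] has $-\mathrm{Im}\,S=M^2s^2/(4\sqrt{\omega^2-s^2k^2})$ for $\omega>sk$. The interval $sk<\omega<2sk$ alone contributes $\sqrt3M^2s^3k/4$ to the left side of (5). This exceeds the right side when $k<\sqrt3M^3s^3/(2\pi n)$. That response therefore cannot hold at long wavelengths, however weak the interaction.

We use the total density $n+\delta n$ and the superfluid velocity $\mathbf v=\nabla\vartheta/M$, where $\vartheta$ is the phase. These variables respect particle conservation and do not require a condensate. For unit area, the hydrodynamic Hamiltonian [4,5] with the dipolar term added is

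$$H=\int d^2r\left[\frac M2\,\mathbf v\,(n+\delta n)\,\mathbf v+e(n+\delta n)+W\delta n\right]-\pi D\sum_{\mathbf q}q\,|\delta n_{\mathbf q}|^2 .\tag{6}$$

Here $e(n)$ is the exact ground-state energy density. The last term is the nonanalytic part of the Fourier transform of the repulsive tail $D/r^3$. For the surface DQW, expanding Eq. (9) of [2] gives $D=2p_z^2/[\epsilon(\epsilon+1)]$, where $p_z$ is the dipole moment and $\epsilon$ the dielectric constant. Terms with more gradients change the spectrum and the vertices by relative amounts $O(q^2)$.

With $\mu=de/dn$, define

$$Ms^2=n\mu',\qquad \gamma=\frac{d\ln s}{d\ln n},\qquad\text{so that}\qquad \mu''=(2\gamma-1)\frac{Ms^2}{n^2}.$$

The mean-field gas has $\gamma=1/2$. The quadratic part of (6) gives the concave spectrum

$$\varepsilon_q=sq\,[1-\ell q+O(q^2)],\qquad \ell=\pi D/\mu'>0 .\tag{7}$$

To leading order the phonon fields are

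$$\delta n=\sum_{\mathbf q}\sqrt{Z_q}\,(b_{\mathbf q}e^{i\mathbf{qr}}+\text{h.c.}),\qquad \mathbf v=\frac sn\sum_{\mathbf q}\hat{\mathbf q}\sqrt{Z_q}\,(b_{\mathbf q}e^{i\mathbf{qr}}+\text{h.c.}),\qquad Z_q=\frac{nq}{2Ms}.\tag{8}$$

The linearized equations of motion give the forced density and velocity

$$\delta n_W=S_0W,\qquad \mathbf v_W=\frac cn\,\delta n_W\,\hat{\mathbf k},\qquad S_0=\frac{nk^2/M}{\omega^2-\varepsilon_k^2}.\tag{9}$$

The pole of $S_0$ describes direct conversion of the SAW into one phonon. All other absorption comes from the anharmonic terms, beginning with $M\delta n\,v^2/2+\mu''\delta n^3/6$. We shift the fields by (9) and keep the part linear in $W$:

$$H'=\int d^2r\;\delta n_W\left[\frac M2v^2+\frac{\mu''}2\delta n^2+\frac{Mc}{n}\,\delta n\,v_x\right].\tag{10}$$

This operator creates phonon pairs with $\mathbf q_1+\mathbf q_2=\mathbf k$. It also scatters a thermal phonon from $\mathbf q_2$ to $\mathbf q_1=\mathbf q_2+\mathbf k$. By (8), both processes have the same matrix element per unit $\delta n_W$:

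$$\mathcal M=\frac{Ms^2}{n^2}\sqrt{Z_{q_1}Z_{q_2}}\left[2\gamma-1+\hat{\mathbf q}_1\!\cdot\hat{\mathbf q}_2+\eta\,(\hat{\mathbf q}_1+\hat{\mathbf q}_2)\cdot\hat{\mathbf k}\right],\qquad \eta=\frac cs .\tag{11}$$

With Bose occupation numbers $N_{1,2}$, the golden rule gives, for $\omega\neq\varepsilon_k$,

$$-\mathrm{Im}\,S=\pi S_0^2\int\frac{d^2q_1}{(2\pi)^2}\,\mathcal M^2\left[\frac{1+N_1+N_2}{2}\,\delta(\omega-\varepsilon_1-\varepsilon_2)+(N_2-N_1)\,\delta(\omega-\varepsilon_1+\varepsilon_2)\right].\tag{12}$$

We now estimate the omitted diagrams in the limit $k\to0$, with $\omega/T$ and all material parameters fixed. Virtual phonons of large momentum only renormalize $e(n)$ and the gradient terms, and $e(n)$ is already exact. For momenta of order $k$, Eq. (8) gives $\delta n/n\sim v/s\sim(k^3/Mns)^{1/2}$. An extra loop with generic directions therefore costs a factor $k^3/Mns$.

Nearly parallel phonons are more dangerous, because their energy denominators are small. For $\mathbf q_1=(yk,p)$ and $\mathbf q_2=((1-y)k,-p)$ with $0<y<1$ and small $p$,

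$$\varepsilon_1+\varepsilon_2-\varepsilon_k=sk\,\alpha\,y(1-y)+\frac{sp^2}{2ky(1-y)},\qquad \alpha=2\ell k .\tag{13}$$

A loop of such phonons brings two cubic vertices with product $\sim sk^3/Mn$, a phase space $\sim k^2\sqrt\alpha$, and two denominators, each $\sim sk\alpha$. Its relative size is

$$g_k=\frac{k^3}{Mns\,\alpha^{3/2}}\propto k^{3/2}.\tag{14}$$

This counting follows [12], where the convex branch has $|\alpha|\propto k^2$ and $g_k$ stays finite. For dipoles, $g_k$ tends to zero at any interaction strength.

At $T>0$ the Bose factors are of order unity except for soft phonons. For these, $g_qT/sq\propto q^{1/2}$ still vanishes. Since (13) is positive, thermal phonons cannot relax through three-phonon processes. Their collision rate is of higher order in $g_k$ and is much smaller than $\omega$. Hence (12) gives the exact leading term at fixed $\eta\ne1$, with relative corrections $O(\ell k)$ and $O(g_k)$, up to logarithms. We use it near $\eta=1$ only at $T=0$.

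## 4. $c\neq s$

Here we may put $\varepsilon_q=sq$ and $S_0=n/[Ms^2(\eta^2-1)]$. For $\eta>1$ only pair creation is allowed, and we write $q_{1,2}=k(\eta\pm t)/2$ with $|t|<1$. For $\eta<1$ only scattering is allowed, and $q_{1,2}=k(t\pm\eta)/2$ with $t>1$. In both cases the triangle formed by $\mathbf k,\mathbf q_1,\mathbf q_2$ gives

$$q_1q_2=\frac{k^2}{4}|\eta^2-t^2|,\qquad \hat{\mathbf q}_1\!\cdot\hat{\mathbf q}_2=\frac{2-\eta^2-t^2}{\eta^2-t^2},\qquad (\hat{\mathbf q}_1+\hat{\mathbf q}_2)\cdot\hat{\mathbf k}=\frac{2\eta(1-t^2)}{\eta^2-t^2}.$$

Substitution in (11) yields

$$\mathcal M^2=\frac{s^2k^2}{4n^2}\,\frac{P(t)^2}{|\eta^2-t^2|},\qquad P(t)=1+\gamma\eta^2-(\gamma+\eta^2)t^2 .\tag{15}$$

In these elliptic coordinates, counting both signs of the transverse momentum,

$$d^2q_1\,\delta(\omega-\varepsilon_1\mp\varepsilon_2)\;\to\;\frac{k}{2s}\,\frac{|\eta^2-t^2|\,dt}{\sqrt{|\eta^2-1|\,|1-t^2|}} .$$

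Equations (4) and (12) now give

$$\boxed{\;\Gamma=\frac{\Lambda k^4}{16\pi M^2s^3|\eta^2-1|^{5/2}}\int_I\frac{P(t)^2\,dt}{\sqrt{|1-t^2|}}\;\frac{\sinh(\omega/2T)}{|\cosh(\omega/2T)-\cosh(\omega t/2\eta T)|}\;}\tag{16}$$

where $I=(0,1)$ for $c>s$ and $I=(1,\infty)$ for $c<s$. The last fraction equals $1+N_1+N_2$ in the first case and $N_2-N_1$ in the second.

At $T=0$ the substitution $t=\cos\phi$ gives

$$\Gamma=\frac{\Lambda k^4\,Q\,\theta(\eta-1)}{32M^2s^3(\eta^2-1)^{5/2}},\qquad Q=\left[1-\frac\gamma2+\Big(\gamma-\frac12\Big)\eta^2\right]^2+\frac{(\gamma+\eta^2)^2}{8}.\tag{17}$$

Since $\Lambda\propto k$, we have $\Gamma\propto\omega^5$. The ratio of our $\mathrm{Im}\,S$ to that of [1,2] is $(k/Ms)^4Q/[16(\eta^2-1)^2]$. The conflict with (5) is thus removed.

Next let $\omega\ll T$, this limit being taken after $k\to0$. For $c<s$ large $t$ dominates, and $N_2-N_1\simeq-\omega N'(skt/2)$. Using $-\int_0^\infty\varepsilon^3N'\,d\varepsilon=6\zeta(3)T^3$, we find

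$$\Gamma=\frac{6\zeta(3)}{\pi}\,\frac{\Lambda kT^3}{M^2s^6}\,\frac{\eta(\gamma+\eta^2)^2}{(1-\eta^2)^{5/2}},\qquad c<s .\tag{18}$$

For $c>s$ the thermal factor is $4T\eta/[sk(\eta^2-t^2)]$. Writing $P=(\gamma+\eta^2)(\eta^2-t^2)-(\eta^4-1)$, we obtain

$$\Gamma=\frac{\Lambda k^3T\,\eta}{8M^2s^4(\eta^2-1)^{5/2}}\left[(\gamma+\eta^2)^2\Big(\eta^2-\frac12\Big)-2(\gamma+\eta^2)(\eta^4-1)+\frac{(\eta^4-1)^2}{\eta\sqrt{\eta^2-1}}\right].\tag{19}$$

The side $c<s$, which is transparent at $T=0$, now absorbs more strongly than the side $c>s$, by a factor of order $(T/\omega)^2$.

For $\omega\ll T$ the kinetic method of [9] gives the velocity shift and an independent check. A thermal phonon at angle $\phi$ to $\mathbf k$ has energy $\varepsilon_q(n+\delta n)+\mathbf q\cdot\mathbf v$. The wave changes this energy by $\delta\varepsilon=(\varepsilon_q/n)(\gamma+\eta\cos\phi)\,\delta n$, and the collisionless kinetic equation gives

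$$\delta N=N'\,\delta\varepsilon\,\frac{\cos\phi}{\cos\phi-\eta-i0}.$$

The phonons add $\sum_{\mathbf q}(\delta N\,\partial_n\varepsilon_q+N\,\delta n\,\partial_n^2\varepsilon_q)$ to the chemical potential and $\sum_{\mathbf q}\mathbf q\,\delta N$ to the mass current. The continuity and Euler equations then give $S=S_0+S_0^2\Pi_T$, where

$$\begin{aligned}\Pi_T&=\sum_{\mathbf q}\left[N\,\partial_n^2\varepsilon_q+N'\frac{\varepsilon_q^2}{n^2}\,\frac{(\gamma+\eta\cos\phi)^2\cos\phi}{\cos\phi-\eta-i0}\right]\\ &=\frac{\zeta(3)T^3}{\pi s^2n^2}\left[\frac{n^2s''}{s}-\frac{3\eta^2}{2}-3(\gamma+\eta^2)^2\left(1-\frac{\eta}{\sqrt{(\eta+i0)^2-1}}\right)\right].\end{aligned}\tag{20}$$

The imaginary part reproduces (18). At $\eta=0$, $\Pi_T$ is the second density derivative of the phonon free energy $-\zeta(3)T^3/2\pi s^2$, as thermodynamics requires. As $\eta\to\infty$ it stays finite, as (5) requires. The velocity shift, with its leading temperature dependence, is

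$$\frac{\Delta c}{c}=\Lambda\left[S_0+S_0^2\,\mathrm{Re}\,\Pi_T\right],\qquad S_0\simeq\frac{n}{M(c^2-s^2)}.\tag{21}$$

It contains the total exciton density, not the condensate density.

## 5. $c\approx s$ at $T=0$

Equation (17) diverges as $c\to s$, and the dispersion (7) must be restored. Let

$$\Delta=\frac{\omega-\varepsilon_k}{sk},\qquad \nu=\frac{4\Delta}{\alpha},$$

and keep $\nu$ fixed as $k\to0$. The emitted phonons are nearly parallel, so that $\mathcal M=(sk/n)(1+\gamma)\sqrt{y(1-y)}$ and $S_0=n/(2Ms^2\Delta)$. We insert (13) in (12) and integrate over $p$:

$$-\mathrm{Im}\,S=S_0^2\;\frac{\sqrt2\,(1+\gamma)^2sk^3}{8\pi n^2}\int\frac{[y(1-y)]^{3/2}\,dy}{\sqrt{\Delta-\alpha y(1-y)}} .\tag{22}$$

The integral covers the part of $0<y<1$ where the root is real.

As a check, (13) also holds for the convex Bogoliubov branch, with $\alpha=-3k^2/8M^2s^2$. For $\gamma=1/2$ and $\Delta=0$, the coefficient of $S_0^2$ in (22), multiplied by $Z_k$, equals $\sqrt3\,sk^3/32\pi n$. This is the known golden-rule Beliaev damping [11,12].

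For the dipolar branch, put $y=\sin^2(\phi/2)$. The integral in (22) becomes

$$\frac1{4\sqrt\alpha}\int\frac{\sin^4\phi\,d\phi}{\sqrt{\nu-\sin^2\phi}},\qquad 0<\phi<\frac\pi2,\quad\sin^2\phi<\nu .$$

For $\nu<1$ we substitute further $\sin\phi=\sqrt\nu\sin\psi$. Both cases reduce to the function

$$J(m)=\int_0^{\pi/2}\frac{\sin^4\psi\,d\psi}{\sqrt{1-m\sin^2\psi}}=\frac{(2+m)K(m)-2(1+m)E(m)}{3m^2},\tag{23}$$

where $K$ and $E$ are the complete elliptic integrals with parameter $m$. The result is

$$\boxed{\;\Gamma=\frac{(1+\gamma)^2\Lambda k^4}{16\pi M^2s^3(\ell k)^{5/2}}\,\Phi(\nu),\qquad \Phi(\nu)=\begin{cases}0,&\nu<0,\\ J(\nu),&0<\nu<1,\\ \nu^{-5/2}J(1/\nu),&\nu>1.\end{cases}\;}\tag{24}$$

By (14), this is the exact leading term for fixed $\nu\neq0,1$. The absorption starts at $\omega=\varepsilon_k$ with a finite jump, $\Phi(+0)=3\pi/16$, and scales as $\omega^{5/2}$ within the line. It has a logarithmic peak at $\nu=1$. This is the saddle point $\omega=2\varepsilon_{k/2}$ of the pair energy (compare [13]). For $\nu\gg1$, Eq. (24) joins (17).

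The jump can be found without assuming that $k$ is small. We adapt the soft-emission argument of Weinberg [17]. A related approach gives the edge exponents of one-dimensional liquids [18].

Let $\varepsilon_k(n)$ be the exact phonon energy, $v_k=\partial_k\varepsilon_k$ its group velocity, and $Z_k$ the exact residue of $S$ at $\omega=\varepsilon_k$. We make two assumptions, both of which follow from (7) at small $k$:

1. The group velocity satisfies $|v_k|<s$.
2. The phonon is the lowest state of momentum $\mathbf k$, and the states just above it consist of one phonon with momentum near $\mathbf k$ and soft phonons.

On the scale of the excitation $\mathbf k$, a soft phonon $\mathbf q$ is a uniform compression and a uniform flow. By Galilean invariance the excitation then has energy $\varepsilon_k(n+\delta n)+\mathbf k\cdot\mathbf v$ [4]. Equation (8) is exact as $q\to0$, so the exact emission vertex in this limit is

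$$h_{\mathbf q}=\sqrt{Z_q}\left(\partial_n\varepsilon_k+\frac{sk}{n}\cos\phi\right),\tag{25}$$

where $\phi$ is the angle between $\mathbf q$ and $\mathbf k$.

Let $\Omega=\omega-\varepsilon_k\to+0$. Energy conservation gives $\Omega=q(s-v_k\cos\phi)$, so $q\sim\Omega$. The SAW can create the phonon $\mathbf k$ off shell, which then emits $\mathbf q$. The amplitude of this process is

$$\sqrt{Z_k}\,h_{\mathbf q}/\Omega\;\propto\;\Omega^{-1/2}.\tag{26}$$

The other contributions are smaller:

- The SAW conserves exciton number, so it couples to the soft mode through $\delta n$ and $\nabla\vartheta$, never through $\vartheta$ itself. Amplitudes without the one-phonon pole are therefore $O(\sqrt q)$, smaller than (26) by a factor $\Omega$.
- Each further soft phonon, real or virtual, contributes a factor of order $\int_{q\lesssim\Omega/s}d^2q\,h_{\mathbf q}^2/(sq)^2=O(\Omega)$, up to logarithms.
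- Harder virtual phonons are already included in $Z_k$, $\varepsilon_k$ and (25).

Only (26) survives as $\Omega\to+0$. With $\beta=v_k/s$ and $U=n\,\partial_n\varepsilon_k/sk$,

$$-\mathrm{Im}\,S\to\frac{\pi Z_k}{\Omega^2}\int\frac{d^2q}{(2\pi)^2}\,h_{\mathbf q}^2\,\delta\big(\Omega-sq(1-\beta\cos\phi)\big)=\frac{Z_kk^2}{4Mns^2}\left\langle\frac{(U+\cos\phi)^2}{(1-\beta\cos\phi)^3}\right\rangle_\phi .\tag{27}$$

The angular average follows by differentiating $\langle(a-\beta\cos\phi)^{-1}\rangle_\phi=(a^2-\beta^2)^{-1/2}$ twice with respect to $a$ and $\beta$ at $a=1$. We obtain

$$\boxed{\;\Gamma\big|_{\omega=\varepsilon_k+0}=\frac{\Lambda Z_kk^3}{4Mns^2}\;\frac{(2+\beta^2)U^2+6\beta U+1+2\beta^2}{(1-\beta^2)^{5/2}},\qquad \Gamma\big|_{\omega<\varepsilon_k}=0 .\;}\tag{28}$$

This holds to all orders in the exciton interaction. The jump never vanishes, because (27) averages a nonnegative function that is not identically zero. At small $k$ we have $U\to\gamma$, $1-\beta^2\to4\ell k$ and $Z_k\to nk/2Ms$. Equation (28) then coincides with (24) at $\nu=+0$.

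The vertex (25) can also be checked at finite $k$ in the weakly interacting gas. There $\mu''=0$ and $Z_k=nk^2/2M\varepsilon_k$, and (6) acquires the term $(\nabla\delta n)^2/[8M(n+\delta n)]$. The cubic vertex with one soft leg is

$$Z_k\sqrt{Z_q}\left[\frac{M}{n^2}\left(\frac{\varepsilon_k^2}{k^2}+\frac{2s\varepsilon_k}{k}\cos\phi\right)-\frac{k^2}{4Mn^2}\right].$$

This equals (25), since the Bogoliubov spectrum obeys $2n\varepsilon_k\partial_n\varepsilon_k=\varepsilon_k^2-k^4/4M^2$.

These results for $S_{k\omega}$ do not involve the substrate. Their conversion to $\Gamma$ through (4) requires $\Lambda Z_k/sk\ll\Delta^2$. Closer to threshold the SAW hybridizes with the exciton phonon, and (3) must be solved without expansion. A SAW therefore resolves the shape (24) only if $\Lambda n/Ms^2\ll(\ell k)^2$ as well as $g_k\ll1$.

## 6. Piezoelectric coupling

Take a cubic piezoelectric substrate with a (001) surface and a wave along [110]. As in [2], we keep the elasticity isotropic. The polarization is $P_x=e_{14}(\partial_zu_x+\partial_xu_z)$ and $P_z=e_{14}\partial_xu_x$. To lowest order in $e_{14}$ we may use the free wave (1) in the Poisson equation:

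$$\epsilon(\varphi''-k^2\varphi)=4\pi ike_{14}\left[3k\kappa_lBe^{\kappa_lz}+(k^2+2\kappa_t^2)Ae^{\kappa_tz}\right].$$

Multiplying by $e^{kz}$ and integrating over $z<0$ gives, just below the surface,

$$\epsilon(\varphi'-k\varphi)=4\pi ike_{14}R,\qquad R=\frac{3k\kappa_lB}{k+\kappa_l}+\frac{(k^2+2\kappa_t^2)A}{k+\kappa_t}.$$

Outside the crystal $\varphi\propto e^{-kz}$, so continuity of the normal induction reads $-\epsilon\varphi'+4\pi ike_{14}u_x=k\varphi$. Solving these two equations, we find the dipole energy

$$W=p_z\varphi'=\lambda_p\,\partial_xu_x,\qquad \lambda_p=\frac{4\pi p_ze_{14}}{\epsilon}\,\frac{\epsilon+R/u_x(0)}{\epsilon+1}.\tag{29}$$

The ratio $R/u_x(0)$ is real and depends only on $c_t/c_l$. Thus (29) has the same form and phase as (2). All the results above hold with

$$\lambda_d\to\lambda_d\pm\lambda_p\tag{30}$$

in $\Lambda$. The two signs refer to the directions $[110]$ and $[1\bar10]$, between which the sign of $e_{14}$ is reversed. The two mechanisms add as amplitudes and give the same frequency dependence.

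## 7. Conclusion

We have found the long-wavelength SAW attenuation by a dipolar exciton superfluid without expanding in the exciton interaction. Away from $c=s$ it is given by (16) for any $\omega/T$, and the exciton equation of state fixes its magnitude.

The zero-temperature threshold predicted in [1,2] survives, but it lies at $\varepsilon_k(n)=ck$ and so depends on frequency. The inverse square root found there is replaced by the finite jump (28), the logarithmic peak in (24), and the tail (17). In the tail $\Gamma\propto\omega^5$, four powers of frequency below the earlier prediction.

For $\omega\ll T$ the step changes direction. When $s$ grows with density, the dense liquid absorbs as $\omega^2T^3$ and the dilute one only as $\omega^4T$. This regime matters in practice, since 1 GHz corresponds to 48 mK.

We have not treated disorder, the collision-dominated regime reached as $\omega\to0$ at fixed $T$, or the immediate vicinity of $c=s$ at $T>0$.
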